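\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\wre}{\mathbin{\mathrm{wr}}}

\begin{document}

\title{A Short Proof of Polynomial Subgroup Distortion in $A \wre \z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finitely generated abelian group. Davis and Olshanskii proved that each infinite finitely generated subgroup of $A \wre \z$ has distortion $l^m$ for an integer $m\ge1$, that $m=1$ when $A$ is finite, and that every $m$ occurs when $A$ is infinite. We give a short proof. The upper bound comes from a partial fraction expansion, and one division with remainder handles torsion and non-free submodules together. We also correct one point in the original statement: the distorted examples can be chosen $2$-generated or subnormal, but both at once only when $A\cong\z$.
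\end{abstract}

\section{Introduction}

Let $H\le G$ be finitely generated groups, with word lengths $|\cdot|_H$ and $|\cdot|_G$. Following Gromov \cite{gromov}, one compares these lengths by means of the distortion function
$$\Delta_H^G(l)=\max\{|g|_H : g\in H,\ |g|_G\le l\}.$$
Write $f\preceq g$ if $f(l)\le Cg(Cl)$ for some positive integer $C$ and all $l$, and write $f\approx g$ if $f\preceq g\preceq f$. Changing the generating sets does not change the $\approx$-class of $\Delta_H^G$. One calls $H$ undistorted if $\Delta_H^G(l)\preceq l$.

This note concerns the restricted wreath products $A\wre\z$ with $A$ finitely generated abelian. In \cite{gs}, Guba and Sapir used iterated wreath products to construct subgroups with distortion at least $l^m$. In \cite{cleary}, Cleary studied the distortion of $\z\wre\z$ inside finitely presented groups. The distortion functions that occur inside $A\wre\z$ were determined by Davis and Olshanskii \cite{do}; see also the thesis \cite{davis}. Later, Wang \cite{wang} related distortion in wreath products to relative Dehn functions of metabelian groups, and Riley \cite{riley} found exponential distortion in $\z\wre F_2$ and $\z\wre(\z\wre\z)$. Our aim is a short proof of the theorem of Davis and Olshanskii, in the following form.

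\begin{theorem}\label{main}
Suppose that $A$ is a finitely generated abelian group with minimal number of generators $\rho$, and put $G=A\wre\z$.
\begin{enumerate}
\item Each infinite finitely generated subgroup $H$ of $G$ satisfies $\Delta_H^G(l)\approx l^m$ for some integer $m\ge1$.
\item When $A$ is finite, every finitely generated subgroup of $G$ is undistorted.
\item When $A$ is infinite, each function $l^m$ with $m\ge 1$ an integer is the distortion of a $2$-generated subgroup $H_m$ of $G$, and of a $(\rho+1)$-generated subnormal subgroup $K_m$ of $G$. The group $H_m$ is subnormal in a retract $\z\wre\z$ of $G$, and $H_m=K_m$ if $A=\z$.
\end{enumerate}
\end{theorem}

Part (3) is worded differently in \cite[Theorem 1.2]{do}, which asserts that one subgroup is both $2$-generated and subnormal in $G$, for every infinite $A$. The argument there gives subnormality in $\z\wre\z$. For $m\ge2$ and $A\not\cong\z$ the literal assertion is false, and the number $\rho+1$ above cannot be lowered. This follows from the next statement, proved at the end of Section \ref{end}.

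\begin{prop}\label{sharp}
A distorted finitely generated subnormal subgroup of $A\wre\z$ needs at least $\rho+1$ generators.
\end{prop}

Several ideas are taken from \cite{do}: passing to a subgroup of finite index, diagonalizing over $\q[x^{\pm1}]$, reading $m$ from roots on the unit circle, the test polynomials for the lower bound and their rounding, and the examples $H_m$. No result of that paper is assumed. The proof becomes shorter in three places.
\begin{itemize}
\item In the lower bound, taking a real or imaginary part replaces the separate analysis of non-real roots in \cite[Section 7]{do}.
\item In the upper bound, the partial fraction expansion of $1/h$ replaces the matrix recurrences and Jordan form estimates of \cite[Section 8]{do}.
\item In \cite[Sections 9--11]{do}, general subgroups are reached through tame subgroups, a comparison of submodules that agree up to an integer factor, a separate result for $(\z/p\z)^k\wre\z$, and an induction on the torsion of $A$. Here we reduce coefficients modulo one integer (Section \ref{dist}). What permits this is Lemma \ref{support}, whose proof is the classical leading coefficient argument from Hilbert's basis theorem.
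\end{itemize}

\section{Preliminaries}

\subsection{Distortion}

We use the following elementary facts about finitely generated groups. A homomorphism increases word length by at most a constant factor. In particular, an infinite subgroup has at least linear distortion. The word length of a subgroup of finite index agrees with the ambient one up to constant factors. The same holds for any subgroup of a finitely generated abelian group, since it is a direct factor of a subgroup of finite index.

Throughout, $l$ is a positive integer. Constants in $O(\cdot)$ may depend on the fixed groups, modules, maps and polynomials $h$, but not on $l$ or on the element being estimated.

\subsection{Wreath Products and Word Length}

Put $R=\z[x^{\pm1}]$. The \emph{support} of a Laurent polynomial is the set of exponents that occur in it. For a complex Laurent polynomial $f$, let $\|f\|$ be the sum of the absolute values of its coefficients. Then $\|fg\|\le\|f\|\,\|g\|$, and $|f(c)|\le\|f\|$ when $|c|=1$.

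Let $M$ be an $R$-module with generators $w_1,\dots,w_s$. Form the group $M\rtimes\langle b\rangle$, where $b$ has infinite order and $bvb^{-1}=xv$ for $v\in M$. We write $|v|_M$ for the length of $v$ \emph{in this group}, with respect to $b,w_1,\dots,w_s$.

The group $G=A\wre\z$ is $W\rtimes\langle b\rangle$, where the base group $W=A[x^{\pm1}]$ consists of the Laurent polynomials with coefficients in $A$. We generate the module $W$ by generators of $A$, and the module $R$ by $1$. Thus $|\cdot|_W$ is length in $G$, and $|\cdot|_R$ is length in $\z\wre\z$. In place of the exact length formula of \cite{ct}, a rough version will do.

\begin{lemma}\label{length}
Let $M$ and $w_1,\dots,w_s$ be as above.
\begin{enumerate}
\item If $|v|_M\le l$, then $v=\sum f_iw_i$, where the $f_i\in R$ are supported in $[-l,l]$ and $\sum\|f_i\|\le l$.
\item If the $f_i\in R$ are supported in $[-l,l]$, then $|\sum f_iw_i|_M\le\sum\|f_i\|+4l$.
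\item If $\phi\colon M\to M'$ is a homomorphism of finitely generated $R$-modules, then $|\phi(v)|_{M'}=O(|v|_M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a word for $v$, a letter $w_i^{\pm1}$ contributes $\pm x^jw_i$, where $j$ is the exponent sum of $b$ to its left.

(2) Use the word $b^{-l}u_{-l}\,b\,u_{-l+1}\,b\cdots b\,u_l\,b^{-l}$, where $u_j=\prod_i w_i^{f_{ij}}$ and $f_{ij}$ is the coefficient of $x^j$ in $f_i$.

(3) The map $\phi$ extends to a group homomorphism sending $b$ to $b$.
\end{proof}

\section{Lower and Upper Bounds for a Polynomial}

Fix a nonzero $h\in R$. Let $\kappa=\kappa(h)$ be the largest multiplicity of a root of $h$ on the unit circle, with $\kappa=0$ if there is no such root. The two lemmas of this section recover \cite[Theorem 8.6]{do}.

\begin{lemma}\label{lower}
For every $l$ there is $f\in R$ with $|hf|_R=O(l)$ and $\|f\|\ge l^{\kappa+1}/2$.
\end{lemma}

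\begin{proof}
Write $h=(1-x/c)^\kappa g$ over $\mathbb C$, with $|c|=1$, and put $p=\sum_{j=0}^{l-1}(x/c)^j$. Then
$$\|p^{\kappa+1}\|\ge|p(c)|^{\kappa+1}=l^{\kappa+1},\qquad
\|hp^{\kappa+1}\|=\|(1-(x/c)^l)^\kappa gp\|\le2^\kappa\|g\|\,l.$$
Take the real and imaginary parts of $p^{\kappa+1}$ coefficientwise, and let $q$ be one with the larger norm. Then $\|q\|\ge l^{\kappa+1}/2$, and $\|hq\|\le\|hp^{\kappa+1}\|$ because $h$ is real.

Round the non-integer coefficients of $q$ away from zero to obtain $f\in R$. Then $\|f\|\ge\|q\|$ and $\|f-q\|\le(\kappa+1)l$, so
$$\|hf\|\le\|hq\|+\|h\|\,\|f-q\|=O(l).$$
The exponents in $hf$ are also $O(l)$, so Lemma \ref{length}(2) gives $|hf|_R=O(l)$.
\end{proof}

\begin{lemma}\label{upper}
If $f\in R$ and $|hf|_R\le l$, then $|f|_R=O(l^{\kappa+1})$.
\end{lemma}

\begin{proof}
Every complex Laurent polynomial $g=\sum z_jx^j$ supported in $[-n,n]$ satisfies
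\begin{equation}\label{linear}
\|g\|\le
\begin{cases}
\bigl|1-|c|\bigr|^{-1}\,\|(x-c)g\| & \text{if } |c|\ne1,\\[2pt]
(2n+1)\,\|(x-c)g\| & \text{if } |c|=1.
\end{cases}
\end{equation}
The first case is the triangle inequality for $xg-cg$. In the second case $|z_j|-|z_{j-1}|\le|z_{j-1}-cz_j|$, and summing these inequalities shows that each $|z_j|$ is at most $\|(x-c)g\|$.

Multiplying $h$ by a fixed power of $x$ preserves $\kappa$ and changes $|hf|_R$ by a bounded amount. So we may assume that $h$ is a nonconstant ordinary polynomial. Multiplying the partial fraction expansion of $1/h$ by $hf$, we get
\begin{equation}\label{partial}
f=\sum_{c}\sum_{j=1}^{\mu(c)}\alpha_{c,j}\,\frac{hf}{(x-c)^j}.
\end{equation}
Here $c$ runs over the roots of $h$, $\mu(c)$ is the multiplicity of $c$, and the $\alpha_{c,j}\in\mathbb C$ depend only on $h$.

By Lemma \ref{length}(1), $hf$ has norm at most $l$ and support in $[-l,l]$. Hence $f$ and all the quotients in \eqref{partial} are Laurent polynomials supported in $[-n,n]$, where $n=l+\deg h$. Apply \eqref{linear} $j$ times to the quotient $hf/(x-c)^j$. Its norm is $O(l)$ if $|c|\ne1$, and it is $O(l^{j+1})$ if $|c|=1$, in which case $j\le\kappa$. Thus $\|f\|=O(l^{\kappa+1})$, and Lemma \ref{length}(2) finishes the proof.
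\end{proof}

\section{Submodules of the Base Group}

Let $V$ be any $R$-submodule of $W=A[x^{\pm1}]$. We first choose generators of $V$ that respect supports. Nothing is claimed about the size of the coefficients.

\begin{lemma}\label{support}
The module $V$ has generators $w_1,\dots,w_s$ such that, for every $l$, each $v\in V$ supported in $[-l,l]$ equals $\sum g_jw_j$ for some $g_j\in R$ supported in $[-l,l]$.
\end{lemma}

\begin{proof}
Let $V_n$ be the group of elements of $V$ supported in $[0,n]$, and let $L_n\le A$ be the group of their coefficients at $x^n$. Multiplication by $x$ shows that $L_n\subseteq L_{n+1}$. Since $A$ is finitely generated abelian, there is $N$ with $L_n=L_N$ for all $n\ge N$. Cancelling the top coefficient gives $V_n=V_{n-1}+x^{n-N}V_N$ for $n>N$. Therefore
$$V_n\subseteq V_N+xV_N+\dots+x^nV_N\qquad\text{for all } n\ge0.$$
Let $w_1,\dots,w_s$ generate the abelian group $V_N\le A^{N+1}$, and apply this inclusion to $x^lv\in V_{2l}$.
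\end{proof}

Next we use the elementary divisor theorem \cite[Chapter III, \S7]{lang}. It says that, given a submodule of a free module of rank $k$ over a principal ideal domain, there are a basis $e_1,\dots,e_k$ of the free module and nonzero scalars $h_1,\dots,h_r$, with $0\le r\le k$, such that $h_1e_1,\dots,h_re_r$ is a basis of the submodule. For $A=\z^k$, the following consequence appears in \cite[Section 10]{do}.

\begin{lemma}\label{diagonal}
Let $k$ be the torsion-free rank of $A$. There are $R$-linearly independent $e_1,\dots,e_k\in W$, nonzero $h_1,\dots,h_r\in R$ with $0\le r\le k$, and an integer $d\ge1$ such that
\begin{equation}\label{diag}
dW\subseteq\bigoplus_{i=1}^kRe_i,\qquad dV\subseteq\bigoplus_{i=1}^rRh_ie_i\subseteq V.
\end{equation}
\end{lemma}

\begin{proof}
The module $\q\otimes W$ is free of rank $k$ over the principal ideal domain $\q[x^{\pm1}]$. Apply the theorem to its submodule $\q\otimes V$. After multiplying the $e_i$ by positive integers, we may lift them to $W$. After multiplying the $h_i$ by positive integers, we have $h_i\in R$ and $h_ie_i\in V$. The quotients $W/\sum Re_i$ and $V/\sum Rh_ie_i$ vanish on tensoring with $\q$, so their elements have finite additive order. Both are finitely generated $R$-modules, so a single integer $d\ge1$ annihilates them.
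\end{proof}

\section{Distortion of Subgroups Containing $b$}\label{dist}

\begin{theorem}\label{formula}
Let $V$ be a submodule of $W$, and take any $e_i$, $h_i$ and $d$ as in Lemma \ref{diagonal}. Put $m=1+\max_i\kappa(h_i)$, with $m=1$ if $r=0$. Then $H=V\rtimes\langle b\rangle$ satisfies $\Delta_H^G(l)\approx l^m$.
\end{theorem}

\begin{proof}
Generate $V$ as in Lemma \ref{support}, so that $|\cdot|_V$ is word length in $H$. By \eqref{diag}, the equations
$$dw=\sum_{i=1}^k\pi_i(w)e_i,\qquad dv=\sum_{i=1}^r\lambda_i(v)h_ie_i$$
define module homomorphisms $\pi_i\colon W\to R$ and $\lambda_i\colon V\to R$. We will apply Lemma \ref{length}(3) to these maps, to the inclusion $V\to W$, and to the maps $R\to W$ and $R\to V$ sending $1$ to $e_i$ and to $h_ie_i$ respectively.

\emph{Lower bound.} Since $H$ is infinite, we may assume that $m>1$. Choose $i$ with $\kappa(h_i)=m-1$, take $f$ from Lemma \ref{lower} for $h=h_i$, and put $v=fh_ie_i\in V$. Then $|v|_W=O(|h_if|_R)=O(l)$. On the other hand $\lambda_i(v)=df$, so
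$$l^m/2\le\|df\|\le|\lambda_i(v)|_R=O(|v|_V).$$
Hence $l^m\preceq\Delta_H^G(l)$.

\emph{Upper bound.} If $vb^n\in H$ has length at most $l$ in $G$, then $|n|\le l$ and $|v|_W\le2l$. So it suffices to show that $v\in V$ and $|v|_W\le l$ imply $|v|_V=O(l^m)$.

Such a $v$ is supported in $[-l,l]$, so $v=\sum_{j=1}^s g_jw_j$ as in Lemma \ref{support}. Replace every coefficient of every $g_j$ by its remainder in $\{0,\dots,d-1\}$, and call the resulting element $v'\in V$. By Lemma \ref{length}(2),
$$|v'|_V\le sd(2l+1)+4l=O(l).$$
The difference $u=v-v'$ therefore has $|u|_W=O(l)$. It lies in $dV$, so \eqref{diag} gives $u=\sum_{i=1}^r f_ih_ie_i$ with $f_i\in R$. Now $\pi_i(u)=dh_if_i$, whence $|dh_if_i|_R=O(l)$. Lemma \ref{upper}, applied to $h=dh_i$, gives $|f_i|_R=O(l^m)$. Thus
\[|v|_V\le|v'|_V+\sum_{i=1}^r|f_ih_ie_i|_V=O(l^m).\qedhere\]
\end{proof}

\section{Proofs of Theorem \ref{main} and Proposition \ref{sharp}}\label{end}

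\begin{proof}[Proof of Theorem \ref{main}, Parts (1) and (2)]
Let $H\le G$ be finitely generated. Suppose first that $H\le W$. Then $H$ lies in a finitely generated abelian group $B=\bigoplus_{|j|\le n}x^jA$. Generate $B$ by the translates of the generators of $A$. For $v\in H$ we have $|v|_H=O(|v|_B)$, and $|v|_B\le|v|_G$ by Lemma \ref{length}(1). So $H$ is undistorted, and $\Delta_H^G(l)\approx l$ if $H$ is infinite.

Otherwise the image of $H$ in $\langle b\rangle$ is generated by some $b^t$ with $t\ge1$. Choose $b_1=w_0b^t\in H$ with $w_0\in W$. Conjugation by $b_1$ acts on $W$ as $y=x^t$, and
$$W=A_1[y^{\pm1}],\qquad\text{where } A_1=A\oplus xA\oplus\dots\oplus x^{t-1}A.$$
Thus $G_1=W\rtimes\langle b_1\rangle$ is the wreath product $A_1\wre\z$ with active generator $b_1$, and $H=(H\cap W)\rtimes\langle b_1\rangle$. Since $G_1$ has index $t$ in $G$, Theorem \ref{formula} applied to $G_1$ gives
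$$\Delta_H^G(l)\approx\Delta_H^{G_1}(l)\approx l^m.$$
If $A$ is finite, then so is $A_1$. In that case $r=k=0$ and $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part (3)]
Write $A=\z a_1\oplus\dots\oplus\z a_k\oplus T$, with $k\ge1$ and $T$ finite. Put $h=(1-x)^{m-1}$ and
$$H_m=Rha_1\rtimes\langle b\rangle,\qquad K_m=hW\rtimes\langle b\rangle.$$
These groups are generated by $2$ and by $\rho+1$ elements respectively, and they coincide if $A=\z$. For both, \eqref{diag} holds with $e_i=a_i$, $h_i=h$ and $d=|T|$; we take $r=1$ for $H_m$ and $r=k$ for $K_m$. Since $\kappa(h)=m-1$, both have distortion $l^m$ by Theorem \ref{formula}.

The quotient $K_m/(1-x)^mW$ is abelian, so $K_{m+1}$ is normal in $K_m$. As $K_1=G$, every $K_m$ is subnormal in $G$. The same argument for $\z a_1$ in place of $A$ shows that $H_m$ is subnormal in the retract $\langle a_1,b\rangle\cong\z\wre\z$.
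\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $H$ be distorted, subnormal, and generated by $s+1$ elements. We saw above that $H$ cannot lie in $W$. Euclid's algorithm on the exponents of $b$ turns the generators into $b_1=w_0b^t,w_1,\dots,w_s$, with $t\ge1$ and all $w_i\in W$. Put $y=x^t$. Then $w_1,\dots,w_s$ generate $H\cap W$ as a $\z[y^{\pm1}]$-module.

For $w\in W$ we have $wb_1w^{-1}b_1^{-1}=(1-y)w$. Since $b_1\in H$, descending a subnormal chain of length $n$ from $G$ to $H$ gives $(1-y)^nW\subseteq H\cap W$.

By the structure theorem for $A$, there is a prime $p$ with $A/pA\cong\mathbb F_p^{\rho}$. Then $W/pW$ is free of rank $\rho t$ over the domain $\mathbb F_p[y^{\pm1}]$. The image of $H\cap W$ in it is an $s$-generated submodule containing $(1-y)^n(W/pW)$, and so containing $\rho t$ linearly independent elements. Therefore $s\ge\rho t\ge\rho$.
\end{proof}

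\end{document}
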